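\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\textbf{A short proof of boundedness in chemotaxis models with density-suppressed motility and arbitrary logistic damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
We study a parabolic-elliptic chemotaxis system with density-suppressed motility and source $au-bu^\sigma$ in a smooth bounded domain of $\mathbb{R}^n$. Lyu and Wang proved that its solutions are global and bounded in three parameter regimes. We give one short pointwise argument which covers all three, and indeed every $n\geq1$, $\sigma>1$ and $b>0$. It consists in differentiating two heat averages of the density, and it needs no energy estimate, Sobolev-type inequality or iteration. Their result on the asymptotic behavior is recovered as well.

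\section{Introduction and main results}

Cells which slow down in the presence of a signal that they secrete are modeled by
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\mu u(1-u),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0.
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ is the signal concentration, $\tau\in\{0,1\}$, and the motility $\gamma$ is decreasing. For $\mu=0$ this is one of the systems of Keller and Segel \cite{KS}. For $\mu>0$ it was introduced in \cite{Liu,Fu} to account for stripes in bacterial colonies. We recall the results under Neumann boundary conditions that are closest to ours.

{\bf Case of $\mu>0$}. In two dimensions, Jin, Kim and Wang \cite{JKW} obtained bounded solutions under an assumption on $\gamma'/\gamma$, which Fujie and Jiang \cite{FJ} removed for $\tau=0$. For $n\geq3$, the boundedness results reviewed in \cite{XJ,SJ} require $\mu$ to be large.

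{\bf Case of $\mu=0$}. For $\tau=0$, solutions are global in every dimension \cite{JL}. They may nevertheless be unbounded, as happens above a critical mass when $n=2$ and $\gamma(v)=e^{-v}$ \cite{FJ}.

To find out how much damping restores boundedness, Lyu and Wang \cite{LW} considered
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(\gamma(v)u)+au-bu^\sigma,&x\in\Omega,\ t>0,\\
-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),&x\in\Omega,
\end{cases}
\end{equation}
with $a,b>0$, $\sigma>1$ and outer unit normal $\nu$, under the hypotheses
\begin{gather}
\gamma\in C^3([0,\infty)),\quad \gamma>0,\quad \gamma'<0,\label{Hg}\\
u_0\in C^0(\overline\Omega),\quad u_0\geq0,\quad u_0\not\equiv0.\label{Hu}
\end{gather}
Their main theorem gives a global bounded solution if (1) $n\leq2$; or (2) $n\geq3$ and $\sigma>2$; or (3) $n\geq3$, $\sigma=2$ and $b$ exceeds a threshold $b_1$. After bounding $v$, they derive an $L^p$ bound for $u$ separately in each regime, and then pass to $L^\infty$. This uses three Gagliardo-Nirenberg arguments, elliptic $W^{2,p}$ theory, a space-time $L^2$ estimate, the uniform Gr\"onwall lemma and Moser iteration.

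Later, Xiao and Jiang \cite{XJ} and Lu and Jiang \cite{LJ} treated superlinear damping of order at most $u\ln u$ for $n\leq3$. Sun and Jiang \cite{SJ} allowed any superlinear damping in any dimension, but for a different system in which the signal is produced indirectly.

Our purpose is to prove the theorem of \cite{LW} without the tools just listed and without distinguishing cases. The conditions (1)--(3) then turn out to be unnecessary.

\begin{theorem}\label{th1}
Let $\Omega\subset\mathbb{R}^n$, $n\geq1$, be a smooth bounded domain. Let $a,b>0$ and $\sigma>1$, and assume \eqref{Hg} and \eqref{Hu}. Then \eqref{sys} has a non-negative classical solution
\[
u\in C^0(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty)),\qquad v\in C^{2,1}(\overline\Omega\times(0,\infty)),
\]
and
\[
\sup_{t>0}\left(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\right)<\infty.
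\]
\end{theorem}

\begin{remark}
About the source $f(u)$, our estimates use only that $f(s)\leq as$ and that $f(s)/s\to-\infty$ as $s\to\infty$. For $\tau=0$ they therefore answer the question, raised in the introduction of \cite{XJ}, whether every superlinear degradation prevents blowup in every dimension. We know of no earlier proof of Theorem \ref{th1} in this generality.
\end{remark}

We turn to the large time behavior, for $\sigma>\max\{1,2-\frac2n\}$. Write $\overline g$ for the mean value of $g$ over $\Omega$. If $\sigma<2$, the Poincar\'e-Sobolev inequality provides $\xi>0$ with
\begin{equation}\label{xi}
\|g-\overline g\|_{L^{2/(\sigma-1)}(\Omega)}\leq\xi\|\nabla g\|_{L^2(\Omega)}\quad\text{for all } g\in H^1(\Omega).
\end{equation}
Set
\[
u_*:=\left(\frac ab\right)^{\frac1{\sigma-1}},\qquad
K_0:=\sup_{s\geq0}\frac{|\gamma'(s)|^2}{\gamma(s)},\qquad
\kappa:=\begin{cases}\frac{\xi^2(3|\Omega|)^{2-\sigma}}{\sigma-1},&\sigma<2,\\[2pt] \frac14,&\sigma\geq2.\end{cases}
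\]

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, suppose that $\sigma>\max\{1,2-\frac2n\}$ and
\[
b>b_*:=\left(\frac{\kappa K_0}{4}\right)^{\frac{\sigma-1}2}a^{\frac{3-\sigma}2}.
\]
Then $u(\cdot,t)\to u_*$ and $v(\cdot,t)\to u_*$ in $L^\infty(\Omega)$ as $t\to\infty$.
\end{theorem}

\begin{remark}
This contains all four cases of the convergence theorem of \cite{LW}. The threshold $b_2$ there is given by the formula for $b_*$ with a larger constant in place of $\kappa$. For $\sigma\geq2$ that constant is $1$. For $\sigma<2$ it is at least $\xi^2\,2^{4/(3-\sigma)}(2|\Omega|)^{2-\sigma}/(1-2^{1-\sigma})$, which exceeds $\kappa$ because $1-2^{1-\sigma}<\sigma-1$ and $2^{4/(3-\sigma)}>(3/2)^{2-\sigma}$.
\end{remark}

The idea behind Theorem \ref{th1} is as follows. Once $v$ is bounded, $\gamma(v)$ lies between two positive constants. We then show two facts about the heat averages $e^{r\Delta}u$.
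\begin{itemize}
\item They are at most $Cr^{\alpha-1}$ for some $\alpha>0$ (Lemma \ref{lmA}).
\item If $u$ reaches a large maximum $M$, then shortly before, an average with $r$ of order $1/M$ was at least $M/2$ (a consequence of Lemma \ref{lmB}).
\end{itemize}
Together these give $M\leq CM^{1-\alpha}$. The damping serves only to bound $v$, which explains why $n$, $\sigma$ and $b$ play no further role.

Several ingredients are borrowed. The bound for $v$ is the comparison argument of \cite{FJ}, also used in \cite{LW}. Our heat kernel estimates come from the Li-Yau inequality \cite{LY}, which J.~Wang \cite{Wang} extended to non-convex boundaries, and from a moment computation going back to Nash \cite{Nash}. We include their short proofs. The principle that a small gain of regularity overcomes critical quadratic growth is known from reaction-diffusion systems \cite{CGV,FMT,BDD}. Lemma \ref{lmA} takes the place of the H\"older estimates in those papers and in \cite{JL}. Closest to it is the work of Bouton, Desvillettes and Dietert \cite{BDD}, who compare with the heat equation and iterate a decay of oscillation. What we believe to be new is the monotone quantity of Lemma \ref{lmA}, which gives the gain in one step and applies directly to subsolutions, so that $-bu^\sigma$ can be dropped.

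Section \ref{sec2} collects the preliminary material. Theorem \ref{th1} is proved in Section \ref{sec3}, and Theorem \ref{th2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

The hypotheses of Theorem \ref{th1} are in force from now on. We write $f(s)=as-bs^\sigma$, $u(t)=u(\cdot,t)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$. The constants $C,C_1,C_2$ depend at most on $\Omega,\gamma,a,b,\sigma$ and $u_0$.

\subsection{Local existence and extensibility criterion}

Like \cite{LW}, we take the standard local theory as our starting point. It comes from the usual fixed point argument, for which see \cite[Lemma 2.1]{JKW} and \cite{AY}. It is the only fact about \eqref{sys} that we quote.

\begin{lemma}\label{loc}
There exist $T_{max}\in(0,\infty]$ and a non-negative classical solution of \eqref{sys} with $u\in C^0(\overline\Omega\times[0,T_{max}))$ and $u,v\in C^{2,1}(\overline\Omega\times(0,T_{max}))$. If $T_{max}<\infty$, then $u$ is unbounded on $\Omega\times(0,T_{max})$.
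\end{lemma}

\subsection{The upper bound of \texorpdfstring{$v$}{v}}

Let $B:=\max_{s\geq0}\{(\gamma(0)+1)s+f(s)\}$, which is finite since $\sigma>1$, and put
\[
Q:=\max\{B,\|u_0\|_\infty\},\qquad \lambda:=\gamma(Q),\qquad \Lambda:=\gamma(0)+1.
\]

\begin{lemma}\label{lmv}
On $\overline\Omega\times[0,T_{max})$ we have $v\leq Q$, and hence $\lambda\leq\gamma(v)\leq\Lambda-1$.
\end{lemma}

\begin{proof}
The Neumann resolvent $(I-\Delta)^{-1}$ preserves order and constants, and maps $u$ to $v$. Applied to the first equation of \eqref{sys}, it gives
\[
v_t=-\gamma(v)u+(I-\Delta)^{-1}\big(\gamma(v)u+f(u)\big)\leq(I-\Delta)^{-1}(B-u)=B-v.
\]
Since $v(0)=(I-\Delta)^{-1}u_0\leq\|u_0\|_\infty$, the claim follows.
\end{proof}

\subsection{The Neumann heat kernel}

This subsection concerns only the linear heat equation. Let $P_r=e^{r\Delta}$ be the Neumann heat semigroup of $\Omega$. Its kernel $p_r(x,y)$ is smooth, positive and symmetric for $r>0$ and $x,y\in\overline\Omega$, and has integral one in each space variable. For $g\in C^0(\overline\Omega)$, we have $P_rg\to g$ uniformly as $r\to0$, and $(I-\Delta)^{-1}g=\int_0^\infty e^{-r}P_rg\,dr$. Green's formula gives
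\begin{equation}\label{green}
P_r\Delta g=\partial_rP_rg\quad\text{if } g\in C^2(\overline\Omega)\text{ and }\partial_\nu g=0.
\end{equation}

\begin{lemma}[Li-Yau inequality \cite{LY,Wang}]\label{lmLY}
There is $N=N(\Omega)>0$ such that, with the gradient taken in either space variable,
\begin{equation}\label{LY}
\frac{|\nabla p_r|^2}{4p_r}\leq\partial_rp_r+\frac Nr\,p_r\quad\text{for }0<r\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and $\delta>0$, and let $w(x,r)=\ln p_{r+\delta}(x,y)$. Then $w_r=\Delta w+|\nabla w|^2$ and $\partial_\nu w=0$. Take a smooth $d\geq0$ which equals $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, and set
\[
K=2\max_{\overline\Omega}|D^2d|,\qquad \phi=\tfrac12-\tfrac14e^{-Kd}\in[\tfrac14,\tfrac12],\qquad H=\phi|\nabla w|^2-w_r.
\]
On $\partial\Omega$, differentiating $\nabla w\cdot\nabla d=0$ along the tangent vector $\nabla w$ gives $\partial_\nu|\nabla w|^2=2D^2d(\nabla w,\nabla w)\leq K|\nabla w|^2$. As $\partial_\nu\phi=-K\phi$, we get $\partial_\nu H\leq0$.

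The operator $L=\partial_r-\Delta-2\nabla w\cdot\nabla$ satisfies $Lw_r=0$ and $L|\nabla w|^2=-2|D^2w|^2$. By Young's inequality and $(\Delta w)^2\leq n|D^2w|^2$,
\begin{align*}
LH&=-2\phi|D^2w|^2-4D^2w(\nabla w,\nabla\phi)-(\Delta\phi+2\nabla w\cdot\nabla\phi)|\nabla w|^2\\
&\leq-\tfrac1{4n}(\Delta w)^2+C(\Omega)\left(|\nabla w|^2+|\nabla w|^3\right).
\end{align*}
Where $H\geq0$, the identity $-\Delta w=H+(1-\phi)|\nabla w|^2$ gives $(\Delta w)^2\geq H^2+\frac14|\nabla w|^4$. So $LH\leq\frac1{4n}(A^2-H^2)$ there, for some $A=A(\Omega)>0$. The function $h(r)=A+4n/r$ satisfies $h'\geq\frac1{4n}(A^2-h^2)$. Thus $L(H-h)<0$ wherever $H>h$, while $H<h$ for small $r$. The maximum principle and Hopf's lemma yield $H\leq h$. Letting $\delta\to0$, we obtain \eqref{LY} with $N=A+4n$.
\end{proof}

\begin{lemma}\label{lmp}
For $0<r\leq1$ and $x\in\overline\Omega$, the following hold.
\begin{enumerate}
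\item[(i)] $r^Np_r(x,y)$ is non-decreasing in $r$ for each $y\in\overline\Omega$.
\item[(ii)] $\|\nabla P_rg\|_\infty\leq Cr^{-1/2}\|g\|_\infty$ for $g\in C^0(\overline\Omega)$.
\item[(iii)] $\int_\Omega|\partial_rp_r(x,y)|\,|g(y)-g(x)|\,dy\leq Cr^{-1/2}\|\nabla g\|_\infty$ for $g\in C^1(\overline\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{LY} we have $\partial_rp_r\geq-Np_r/r$, which is (i). Since $\int_\Omega\partial_rp_r\,dy=0$, the Cauchy-Schwarz inequality and \eqref{LY} give, for either gradient,
\[
\int_\Omega|\nabla p_r|\,dy\leq\left(\int_\Omega\frac{|\nabla p_r|^2}{p_r}\,dy\right)^{1/2}\leq2\sqrt{N/r}.
\]
This implies (ii). For (iii), let $m(r)=\int_\Omega p_r(x,y)|g(y)-g(x)|\,dy$, so that $m(0+)=0$. Writing $\partial_rp_r=\Delta_yp_r$ and integrating by parts, we find $m'(r)\leq2\sqrt{N/r}\,\|\nabla g\|_\infty$. Hence $m(r)\leq4\sqrt{Nr}\,\|\nabla g\|_\infty$. As $|\partial_rp_r|\leq\partial_rp_r+2Np_r/r$, the integral in (iii) is at most $m'(r)+2Nm(r)/r$, and (iii) follows.
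\end{proof}

\section{Global existence: Proof of Theorem \ref{th1}}\label{sec3}

We first bound the heat averages of $u$. To avoid differentiating $\gamma(v)$, we average over all the diffusion rates between $\lambda$ and $\Lambda$.

\begin{lemma}\label{lmA}
Let $\alpha:=\Lambda^{-1}(\lambda/\Lambda)^N\in(0,1)$. There is $C_1>0$ such that
\[
\|P_ru(t)\|_\infty\leq C_1r^{\alpha-1}\quad\text{for all }0<r\leq\lambda/\Lambda\text{ and }0<t<T_{max}.
\]
\end{lemma}

\begin{proof}
Fix $x\in\overline\Omega$, $r$ and $t$. Put $s_0=r/\lambda$ and $s_1=\min\{t+s_0,1/\Lambda\}$, so that $s_0\leq s_1<1$. Define
\[
\Phi(s):=\int_{\lambda s}^{\Lambda s}P_\rho u\,d\rho\quad\text{for }s\in[s_0,s_1].
\]
Here and below, $u$, $u_t$ and $v$ are taken at time $t+s_0-s$, and all heat averages are evaluated at $x$. The interval of integration lies in $(0,1]$, and its length is between $s$ and $\Lambda s$. So Lemma \ref{lmp}(i) gives
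\begin{equation}\label{comp}
\alpha s\,P_{\lambda s}u\leq\Phi(s)\leq\frac s\alpha\,P_{\Lambda s}u.
\end{equation}
We use $u_t\leq\Delta(\gamma(v)u)+au$ together with \eqref{green}, then Lemma \ref{lmv}, and then \eqref{comp}:
\begin{align*}
\Phi'(s)&=\Lambda P_{\Lambda s}u-\lambda P_{\lambda s}u-\int_{\lambda s}^{\Lambda s}P_\rho u_t\,d\rho\\
&\geq P_{\Lambda s}\big[(\Lambda-\gamma(v))u\big]+P_{\lambda s}\big[(\gamma(v)-\lambda)u\big]-a\Phi(s)\\
&\geq P_{\Lambda s}u-a\Phi(s)\ \geq\ \left(\frac\alpha s-a\right)\Phi(s).
\end{align*}
Therefore $e^{as}s^{-\alpha}\Phi(s)$ is non-decreasing.

If $s_1=1/\Lambda$, then $\Phi(s_1)\leq e\int_0^\infty e^{-\rho}P_\rho u\,d\rho=ev\leq eQ$. Otherwise $s_1$ corresponds to time zero, and $\Phi(s_1)\leq\Lambda s_1\|u_0\|_\infty$. Either way, $\Phi(s_1)\leq e\Lambda Qs_1$. By \eqref{comp} and the monotonicity,
\[
\alpha s_0\,[P_ru(t)](x)\leq\Phi(s_0)\leq e^{a}(s_0/s_1)^\alpha\,\Phi(s_1)\leq e^{a+1}\Lambda Q\,s_0^\alpha.
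\]
Since $s_0=r/\lambda$, this proves the lemma.
\end{proof}

Next we compare $u$ with one of its heat averages, by freezing the motility at a point.

\begin{lemma}\label{lmB}
There is $C_2>0$ with the following property. Suppose that $0<t<T_{max}$, $M\geq1$ and $u\leq M$ on $\overline\Omega\times[0,t]$. Then
\begin{equation}\label{grad}
|\nabla v|\leq C_2\sqrt M\quad\text{on }\overline\Omega\times(0,t].
\end{equation}
Moreover, for $x\in\overline\Omega$ and $0<s\leq\min\{t,1/\Lambda\}$,
\begin{equation}\label{frozen}
\left|u(x,t)-[P_{r(s)}u(t-s)](x)-\int_0^s[P_{r(\theta)}f(u(t-\theta))](x)\,d\theta\right|\leq C_2M\sqrt{Ms},
\end{equation}
where $r(s):=\int_0^s\gamma(v(x,t-\theta))\,d\theta\in[\lambda s,\Lambda s]$.
\end{lemma}

\begin{proof}
By the second equation of \eqref{sys} and \eqref{green}, at each time in $(0,t]$ we have $0\leq v\leq M$ and
\[
v=P_{1/M}v+\int_0^{1/M}P_\rho(u-v)\,d\rho.
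\]
Since $v\leq Q$ and $|u-v|\leq M$, Lemma \ref{lmp}(ii) gives $\|\nabla v\|_\infty\leq C(Q+2)\sqrt M$. This proves \eqref{grad}. As $\gamma'$ is bounded on $[0,Q]$, it also gives $\|\nabla\gamma(v)\|_\infty\leq C\sqrt M$.

Now let $\Psi(\theta)=[P_{r(\theta)}u(t-\theta)](x)$, so that $\Psi(0+)=u(x,t)$. For $0<\theta<s$, with $u$ and $v$ taken at time $t-\theta$, the first equation of \eqref{sys} and \eqref{green} give
\[
\Psi'(\theta)+[P_{r(\theta)}f(u)](x)=\int_\Omega(\partial_rp)_{r(\theta)}(x,y)\,\big[\gamma(v(x))-\gamma(v(y))\big]\,u(y)\,dy.
\]
By Lemma \ref{lmp}(iii), the right-hand side has absolute value at most $C(\lambda\theta)^{-1/2}M^{3/2}$. Integrating over $(0,s)$ yields \eqref{frozen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $\varepsilon\in(0,\lambda/\Lambda^2]$ with $a\varepsilon+C_2\sqrt\varepsilon\leq\frac12$. For $T<T_{max}$, let $M=u(x,t)$ be the maximum of $u$ on $\overline\Omega\times[0,T]$. Suppose that $M>\max\{1,2\|u_0\|_\infty\}$, so that in particular $t>0$. Apply \eqref{frozen} with $s=\min\{t,\varepsilon/M\}$. Since $f(u)\leq aM$,
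\[
M\leq[P_{r(s)}u(t-s)](x)+aMs+C_2M\sqrt{Ms}\leq[P_{r(s)}u(t-s)](x)+\frac M2.
\]
If $s=t$, this gives $M\leq2\|u_0\|_\infty$, which we have excluded. Hence $s=\varepsilon/M$ and $\lambda\varepsilon/M\leq r(s)\leq\lambda/\Lambda$. Lemma \ref{lmA} now gives
\[
\frac M2\leq C_1\left(\frac{\lambda\varepsilon}M\right)^{\alpha-1},\qquad\text{that is,}\qquad M^\alpha\leq2C_1(\lambda\varepsilon)^{\alpha-1}.
\]
So $M$ is bounded independently of $T$, and $T_{max}=\infty$ by Lemma \ref{loc}. The bound for $v$ in $W^{1,\infty}(\Omega)$ follows from Lemma \ref{lmv} and \eqref{grad}.
\end{proof}

\section{Large time behavior}\label{sec4}

We use the Lyapunov functional of \cite{JKW,LW}. For $\sigma<2$ we follow \cite{LW}, which builds on \cite{Win}, in working with the exponent $2/(3-\sigma)$. The passage to uniform convergence needs neither H\"older regularity nor compactness, because \eqref{frozen} is available.

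\begin{lemma}\label{lmF}
Under the hypotheses of Theorem \ref{th2}, $\int_0^\infty\|u(t)-u_*\|_1^2\,dt<\infty$.
\end{lemma}

\begin{proof}
Step 1: Let $E=\int_\Omega(u^{\sigma-1}-u_*^{\sigma-1})(u-u_*)$. We show that, for all large $t$,
\begin{equation}\label{E}
\|u-u_*\|_1^2\leq CE\qquad\text{and}\qquad\|\nabla v\|_2^2\leq\kappa u_*^{2-\sigma}E.
\end{equation}
Testing the second equation of \eqref{sys} with $v-\overline v$ gives
\begin{equation}\label{test}
\|\nabla v\|_2^2+\|v-\overline v\|_2^2=\int_\Omega(v-\overline v)(u-u_*).
\end{equation}
If $\sigma\geq2$, then $|s^{\sigma-1}-1|\geq|s-1|$ for $s\geq0$, so $\|u-u_*\|_2^2\leq u_*^{2-\sigma}E$. Also $\|\nabla v\|_2^2\leq\frac14\|u-u_*\|_2^2$ by \eqref{test} and Young's inequality. This proves \eqref{E} for $\sigma\geq2$.

Let $\sigma<2$ and $q=2/(3-\sigma)$. By Jensen's inequality $\frac{d}{dt}\overline u\leq f(\overline u)$, so $\overline u\leq2u_*$ for large $t$. For such $t$, H\"older's inequality and the mean value theorem give
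\[
\|u-u_*\|_q^2\leq\left(\int_\Omega(u+u_*)\right)^{2-\sigma}\int_\Omega\frac{(u-u_*)^2}{(u+u_*)^{2-\sigma}}\leq\frac{(3u_*|\Omega|)^{2-\sigma}}{\sigma-1}\,E.
\]
The exponent conjugate to $q$ is $2/(\sigma-1)$, so \eqref{xi} and \eqref{test} give $\|\nabla v\|_2\leq\xi\|u-u_*\|_q$. Thus \eqref{E} holds in this case too.

Step 2: By the strong maximum principle, $u>0$ on $\overline\Omega\times(0,\infty)$. Let $F=\int_\Omega\big(u-u_*-u_*\ln\frac u{u_*}\big)\geq0$. For large $t$, Young's inequality and \eqref{E} give
\begin{align*}
F'&=-u_*\int_\Omega\left(\gamma(v)\frac{|\nabla u|^2}{u^2}+\gamma'(v)\frac{\nabla u\cdot\nabla v}u\right)-bE\\
&\leq\frac{K_0u_*}4\|\nabla v\|_2^2-bE\ \leq\ -\left(b-\frac{\kappa K_0}4u_*^{3-\sigma}\right)E.
\end{align*}
The last bracket is positive exactly when $b>b_*$. Hence $E$ is integrable in time, and the first inequality in \eqref{E} finishes the proof.
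\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $\delta\in(0,1/\Lambda]$, and let $A_\delta$ be the maximum of $p_r(x,y)$ over $r\in[\lambda\delta/2,1]$ and $x,y\in\overline\Omega$. Since $u$ and $f(u)$ are bounded, \eqref{frozen} shows that
\[
\|u(t)-u_*\|_\infty\leq A_\delta\|u(t-s)-u_*\|_1+C\sqrt\delta\quad\text{for }t>1\text{ and }s\in[\delta/2,\delta].
\]
We average over $s$ and let $t\to\infty$. By Lemma \ref{lmF} and the Cauchy-Schwarz inequality,
\[
\limsup_{t\to\infty}\|u(t)-u_*\|_\infty\leq C\sqrt\delta.
\]
As $\delta$ is arbitrary, $u(t)\to u_*$ uniformly. The same is true of $v$, because $v-u_*=(I-\Delta)^{-1}(u-u_*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J. Ahn and C. Yoon, Global well-posedness and stability of constant equilibria in parabolic-elliptic chemotaxis systems without gradient sensing, \emph{Nonlinearity} 32 (2019), 1327--1351.

\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert, Global strong solutions for the triangular Shigesada-Kawasaki-Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.

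\bibitem{CGV} M. C. Caputo, T. Goudon and A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019), 1773--1804.

\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

\bibitem{Fu} X. Fu et al., Stripe formation in bacterial systems with density-suppressed motility, \emph{Phys. Rev. Lett.} 108 (2012), 198102.

\bibitem{FJ} K. Fujie and J. Jiang, Global existence for a kinetic model of pattern formation with density-suppressed motilities, \emph{J. Differential Equations} 269 (2020), 5338--5378.

\bibitem{JL} J. Jiang and Ph. Lauren\c{c}ot, Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility, \emph{J. Differential Equations} 299 (2021), 513--541.

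\bibitem{JKW} H.-Y. Jin, Y.-J. Kim and Z.-A. Wang, Boundedness, stabilization, and pattern formation driven by density-suppressed motility, \emph{SIAM J. Appl. Math.} 78 (2018), 1632--1657.

\bibitem{KS} E. F. Keller and L. A. Segel, Model for chemotaxis, \emph{J. Theor. Biol.} 30 (1971), 225--234.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{Liu} C. Liu et al., Sequential establishment of stripe patterns in an expanding cell population, \emph{Science} 334 (2011), 238--241.

\bibitem{LJ} A. Lu and J. Jiang, Suppression of blowup by slightly superlinear degradation in a parabolic-elliptic Keller-Segel system with signal-dependent motility, \emph{Nonlinear Anal. Real World Appl.} 81 (2025); arXiv:2401.17697.

\bibitem{LW} W. Lyu and Z.-A. Wang, Logistic damping effect in chemotaxis models with density-suppressed motility, \emph{Adv. Nonlinear Anal.} 12 (2023), 336--355. Statements are cited from the arXiv version of November 2021.

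\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{SJ} Y. Sun and J. Jiang, On a Keller-Segel system with density-suppressed motility, indirect signal production, and external sources, arXiv:2604.00378.

\bibitem{Wang} J. Wang, Global heat kernel estimates, \emph{Pacific J. Math.} 178 (1997), 377--398.

\bibitem{Win} M. Winkler, Attractiveness of constant states in logistic-type Keller-Segel systems involving subquadratic growth restrictions, \emph{Adv. Nonlinear Stud.} 20 (2020), 795--817.

\bibitem{XJ} Y. Xiao and J. Jiang, Prevention of infinite-time blowup by slightly super-linear degradation in a Keller-Segel system with density-suppressed motility, arXiv:2401.04424.

\end{thebibliography}

\end{document}
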